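\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\BK{\mathsf K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Imaginary Wavenumbers and the Sound Speed\\ in Thermoacoustic Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermoacoustic data are shown to determine both the sound speed and a non-zero initial pressure when the speed is piecewise analytic, with unknown disjoint closed analytic interfaces. This holds in every dimension $d\ge2$, with no symmetry, monotonicity or non-trapping hypothesis. The proof uses the interior transmission problem at large imaginary wavenumbers. The same reduction extends the theorem of Finch and Hickmann on radial speeds to bounded measurable speeds in every dimension $d\ge2$. In even dimensions we also prove that a generic smooth speed and a generic pressure are determined among all bounded speeds and all pressures.
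\end{abstract}

\section{Introduction}

The purpose of this paper is to connect thermoacoustic tomography (TAT) with the interior transmission problem at large imaginary wavenumbers, and to deduce uniqueness theorems for the sound speed. In TAT an initial pressure $f$ in a body $D\subset\R^d$ generates the solution of
\begin{equation}\label{wave}
\partial_t^2u-c^2(x)\Delta u=0\ \text{ on }\R^d\times\R_+,\qquad u|_{t=0}=f,\quad\partial_tu|_{t=0}=0,
\end{equation}
where $c=1$ outside $D$. One records $u$ on $\partial D\times\R_+$. The question is whether this single record determines both $c$ and $f$.

Finch and Hickmann \cite{FH} related the question to real transmission eigenvalues. They answered it for smooth, non-trapping, radial speeds in odd dimensions $d\ge3$, and also treated pairs of speeds whose difference has one sign. Most later results use low frequency expansions. Liu and Uhlmann \cite{LU} and Knox and Moradifam \cite{KM} assume that an unknown quantity is harmonic or independent of one variable. Kian and Uhlmann \cite{KU} assume exponential local energy decay and a continuous difference of speeds having one sign on each of finitely many disjoint compact sets; under a sign condition on the data they also allow a harmonic factor. Kian and Liu \cite{KL} dispense with decay for certain piecewise constant speeds in $\R^3$. Their inclusions are balls, possibly with spherical holes, with restrictions on the radii or the values, and they require $c<\sqrt2$ and $\int c^{-2}f\ne0$. Other recent work concerns one dimension \cite{Fe}, a constitutive constraint between $c$ and $f$ \cite{Mo}, or the quotient $f/c^2$ \cite{JLNZ}.

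Our main result, Theorem \ref{main}, is that non-zero data determine $c$ and $f$ within the class of piecewise analytic speeds with disjoint closed analytic interfaces. The number, shape and nesting of the interfaces are unknown, and so is the variable speed between them. The pressure is arbitrary, rays may be trapped, and $d\ge2$ is arbitrary. To our knowledge this is new even for piecewise constant speeds.

The difficulty is that the difference of two such speeds can change sign, or vanish to varying order, on the outer boundary of its support. The discreteness theorems for transmission eigenvalues in \cite{Sy,LV,Vo} exclude this, and we do not prove discreteness. Instead we show that equal data produce transmission eigenfunctions at wavenumbers $i\tau$, $\tau\to\infty$, which extend to all of $\R^d$ with controlled growth. They must concentrate at the degenerate boundary points, and they must do so more sharply than analyticity permits.

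There are three further results. Theorem \ref{radial} removes smoothness, non-trapping and the parity of $d$ from the main theorem of \cite{FH}. Theorem \ref{sign} extends the monotonicity results of \cite{FH,KU} for (\ref{wave}). Theorem \ref{generic} states that in even dimensions a generic pair $(c,f)$ is determined with no structural assumption on the competing pair. Uniqueness for arbitrary smooth speeds is not settled here.

\section{Background and Notation}

Throughout, $d\ge2$, $D$ is a bounded Lipschitz domain, and $\overline D\subset B_R=\{|x|<R\}$.

\begin{definition}
An \emph{acoustic profile} is a real function $c\in L^\infty(\R^d)$ with a positive lower bound and with $c=1$ outside $D$. We write $n=c^{-2}$. The \emph{thermoacoustic map} is
\[
\cL_cf=u|_{\partial D\times\R_+},\qquad f\in H_0^1(D),
\]
where $u$ solves (\ref{wave}). Two profiles are \emph{separated} if the ranges of their thermoacoustic maps have only $0$ in common.
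\end{definition}

Profiles which agree almost everywhere are identified. The operator $A=-c^2\Delta$, with domain $H^2(\R^d)$, is self-adjoint and non-negative in $L^2(n\,dx)$. Hence $u=\cos(t\sqrt A)f$ is bounded in $H^1(\R^d)$ and its trace is defined. For $\re\tau>0$ put
\begin{equation}\label{laplace}
v(\tau)=\frac1\tau\int_0^\infty e^{-\tau t}u(\cdot,t)\,dt=(A+\tau^2)^{-1}f .
\end{equation}
Objects belonging to $(c_j,f_j)$ carry the index $j$. We use unique continuation in the following form: a solution of $\Delta U=qU$ in a connected open set, with $q$ bounded, is zero if it vanishes on a set of positive measure \cite{dFG}. The next lemma is known; compare \cite{FH,KU}.

\begin{lemma}\label{basic}
If $\cL_{c_1}f_1=\cL_{c_2}f_2$, then $v_1(\tau)=v_2(\tau)$ outside $\overline D$ for $\tau>0$. If $v(\tau)=0$ outside $B_R$ for all $\tau>0$, then $f=0$. In particular $\cL_c$ is injective.
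\end{lemma}

\begin{proof}
The difference $v_1-v_2$ lies in $H^1_0(\R^d\setminus\overline D)$ and is annihilated there by $\tau^2-\Delta$, so it vanishes there. Under the second hypothesis $v(\tau)=(A'+\tau^2)^{-1}f$, where $A'$ is the Dirichlet realization of $A$ in $B_{R+1}$. Continue in $\tau^2$ and take residues. The projection of $f$ on each eigenspace of $A'$ vanishes for $|x|>R$, and so everywhere.
\end{proof}

Let $\Lambda$ be the Riemann surface of $\log\tau$, let $\BK_\nu$ be the Macdonald function, and set
\[
G_\tau(x)=(2\pi)^{-d/2}(\tau/|x|)^\nu\,\BK_\nu(\tau|x|),\qquad\nu=\tfrac d2-1 .
\]
This is a fundamental solution of $\tau^2-\Delta$, positive when $\tau>0$. Convolution with it, also written $G_\tau$, maps $L^2_{\rm comp}$ to $H^2_{\rm loc}$ and is holomorphic in $\tau\in\Lambda$ \cite[Chapter 1]{Me}. Recall that
\begin{equation}\label{bessel}
\BK_\mu(z)\sim(\pi/2z)^{1/2}e^{-z},\qquad|z|\to\infty,\quad|\arg z|\le\pi .
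\end{equation}

\begin{proposition}\label{continuation}
The function $v(\tau)$ extends meromorphically to $\Lambda$, with values in $H^2_{\rm loc}(\R^d)$. It satisfies $(\tau^2n-\Delta)v=nf$, and $v=G_\tau h$, where $h=h(\tau)\in L^2(D)$ solves
\begin{equation}\label{LS}
h+\tau^2(n-1)G_\tau h=nf .
\end{equation}
If $\cL_{c_1}f_1=\cL_{c_2}f_2$, then $v_1=v_2$ outside $\overline D$ on all of $\Lambda$.
\end{proposition}

\begin{proof}
For $\tau>0$ take $h=(\tau^2-\Delta)v$. The operator in (\ref{LS}) is the identity plus a compact operator. It is injective for $\tau>0$ because $A+\tau^2$ is. The analytic Fredholm theorem gives the extension, and the identities persist under continuation.
\end{proof}

\section{Relation of TAT to Transmission at Imaginary Wavenumbers}

Fix two profiles $c_1\ne c_2$, and $\sigma>0$ with $n_1,n_2\ge\sigma^2$. The \emph{contrast} is $m=n_1-n_2$. Let $\Omega$ be the unbounded component of $\R^d\setminus\supp m$, and put
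\[
K=\R^d\setminus\Omega,\qquad\Gamma=\partial K .
\]
Then $K$ is a compact subset of $B_R$, and $\Gamma\subset\supp m\subset K$. Constants $C$ are independent of $\tau$.

\begin{definition}
A \emph{transmission pair} at $\tau>0$ is a non-zero pair $U_1,U_2\in H^2_{\rm loc}(\R^d)$ with
\[
\Delta U_j=\tau^2n_jU_j\ \text{ in }\R^d,\qquad U_1=U_2\ \text{ outside }\overline D .
\]
\end{definition}

Such a pair solves the interior transmission problem with wavenumber $k=i\tau$. Both functions are $C^1$, and neither vanishes on a set of positive measure.

Let $\Phi(s)$ be the mean of $e^{s\theta_1}$ over $\theta\in\mathbb S^{d-1}$. It increases for $s\geq0$, and $s^{-1}\log\Phi(s)\to1$ as $s\to\infty$.

\begin{lemma}\label{elementary}
For a transmission pair, $|U_j|$ is subharmonic and
\begin{equation}\label{mean}
\Phi(\sigma\tau r)\,|U_j(x)|\le\text{the mean of $|U_j|$ over }\{y:|y-x|=r\}.
\end{equation}
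The difference $W=U_1-U_2$ vanishes on $\overline\Omega$, and
\begin{equation}\label{W}
(\Delta-\tau^2n_2)W=\tau^2mU_1,\qquad|W|\le\tau^2G_{\sigma\tau}|mU_1| .
\end{equation}
\end{lemma}

\begin{proof}
Kato's inequality gives $\Delta|U_j|\ge\sigma^2\tau^2|U_j|$. Comparing the radial average of $|U_j|$ about $x$ with the exact solution $\Phi(\sigma\tau|y-x|)$ gives (\ref{mean}). The equation for $W$ follows by subtraction, and unique continuation gives $W=0$ in $\Omega$. Kato's inequality also gives $(\sigma^2\tau^2-\Delta)|W|\le\tau^2|mU_1|$. Since $W$ has compact support, we may convolve with $G_{\sigma\tau}$.
\end{proof}

The next theorem replaces the reduction in \cite{FH}, which uses the real part of the temporal Fourier transform. It needs no decay in time, and it supplies a growth estimate.

\begin{theorem}\label{reduction}
If $c_1$ and $c_2$ are not separated, there is a transmission pair at every large $\tau$ outside a discrete set. Moreover, along some sequence $\tau\to\infty$ these pairs satisfy
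\begin{equation}\label{doubling}
\sup_{B_{R+2}}|U_1|\le e^{C\tau}\sup_{B_{R+1}}|U_1| .
\end{equation}
\end{theorem}

\begin{proof}
Let $\cL_{c_1}f_1=\cL_{c_2}f_2\ne0$. For $\tau>0$ write $\tau^*=e^{i\pi}\tau\in\Lambda$. Away from the poles put
\[
U_j=v_j(\tau^*)-v_j(\tau).
\]
By Proposition \ref{continuation} this is a transmission pair unless it is zero.

For a spherical harmonic $Y$ of degree $l$ and $r\ge R$, let
\[
a(\tau,r)=r^\nu\int_{\mathbb S^{d-1}}v_1(\tau)(r\theta)\,Y(\theta)\,d\theta .
\]
For $\tau>0$ this is a multiple of $\BK_{l+\nu}(\tau r)$. By Lemma \ref{basic} we can choose $Y$ so that $a(\cdot,R)\not\equiv0$. The identity
\[
\BK_{l+\nu}(\tau R)\,a(\tau,R+1)=\BK_{l+\nu}(\tau(R+1))\,a(\tau,R)
\]
persists on $\Lambda$. So by (\ref{bessel}), for large $\tau>0$,
\[
|a(\tau,R+1)|\le\tfrac12|a(\tau,R)|,\qquad|a(\tau^*,R)|\le\tfrac12|a(\tau^*,R+1)| .
\]
Let $M=\sup_{B_{R+1}}|U_1|$. For $r=R$ and $r=R+1$ we have $|a(\tau^*,r)-a(\tau,r)|\le CM$. Combining these inequalities gives $|a(\tau,R)|\le CM+\frac14|a(\tau,R)|$, and hence
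\begin{equation}\label{lower}
|a(\tau,R)|\le CM .
\end{equation}
This proves the first assertion.

By (\ref{laplace}), $a(\cdot,R)$ is bounded and holomorphic for $\re\tau>1$. It is not identically zero, so by the Phragm\'en--Lindel\"of principle it is not $O(e^{-N\tau})$ on the real axis for every $N$. Thus for some $N$ we have $|a(\tau,R)|>e^{-N\tau}$ on an unbounded open subset of $\R_+$. Choose the sequence in this set, avoiding the poles. Then $1\le Ce^{N\tau}M$ by (\ref{lower}).

The function $h_1(\tau)=n_1f_1-\tau^2(n_1-1)v_1(\tau)$ is bounded in $L^2$ for $\tau>0$, and $h_1(\tau^*)=h_1(\tau)-\tau^2(n_1-1)U_1$. For $|x|=R+2$ and $y\in D$, both $G_\tau(x-y)$ and $G_{\tau^*}(x-y)$ are $O(e^{C\tau})$. Hence $|U_1(x)|\le e^{C\tau}(1+M)$ for $|x|=R+2$. The maximum principle and the lower bound on $M$ give (\ref{doubling}).
\end{proof}

A first application concerns contrasts whose sign is known only in an outer layer. The use of large imaginary wavenumbers for this purpose goes back to Sylvester \cite{Sy}. Here the contrast may vanish to infinite order on $\Gamma$.

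\begin{theorem}\label{sign}
Let $K'$ be a non-empty, relatively open and closed subset of $K$, and let $m'=m1_{K'}$. Suppose there is a bounded open set $O$, possibly empty, such that $m'\ge0$ outside $O$ and $m'$ has a positive lower bound near $\partial O$. Then $c_1$ and $c_2$ are separated.
\end{theorem}

\begin{proof}
Suppose there is a transmission pair at a large $\tau$. Then $W'=W1_{K'}$ belongs to $H^2(\R^d)$, and
\[
(\Delta-\tau^2n_1)W'=\tau^2m'(U_1-W'),\qquad(\Delta-\tau^2n_2)W'=\tau^2m'U_1 .
\]
Testing the first equation with $\overline{U_1}$ and the second with $\overline{W'}$ gives
\[
\int m'|U_1|^2=\int m'W'\overline{U_1}=-\int\big(\tau^{-2}|\nabla W'|^2+n_2|W'|^2\big)\le0 .
\]
Let $m'_\pm$ be the positive and negative parts of $m'$. For a small fixed $\delta$, average (\ref{mean}) over $\delta/2<r<\delta$. This gives
\[
|U_1|^2\le C\,\Phi(\sigma\tau\delta/2)^{-2}\int m'_+|U_1|^2
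\]
on $\partial O$, and therefore on $O$. For large $\tau$ it follows that $\int m'_-|U_1|^2\le\frac12\int m'_+|U_1|^2$, so $m'U_1=0$. But $m'\ne0$, since $\partial K'\subset\supp m$. This contradicts unique continuation, and Theorem \ref{reduction} finishes the proof.
\end{proof}

For equation (\ref{wave}), the case $O=\emptyset$ gives the local monotonicity theorem of \cite{KU} without its decay and continuity hypotheses.

\section{Radially Symmetric Profiles}

We separate variables as in \cite{FH}. In place of the Liouville transformation we use a change of variable which does not involve the speed, and then Krein's uniqueness theorem for strings \cite{KW}. The case we need is the following. Let $\mathfrak m>0$ be integrable on $[0,\infty)$. For $\lambda>0$ let $\varphi,\psi$ solve $y''=\lambda\mathfrak m y$ with Cauchy data $(1,0)$ and $(0,1)$ at $0$. Then the function $\lambda\mapsto\lim_{\xi\to\infty}\psi(\xi)/\varphi(\xi)$ determines $\mathfrak m$ almost everywhere.

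\begin{theorem}\label{radial}
Let $d\ge2$, and let $c_1\ne c_2$ be radial acoustic profiles equal to one outside $B_a$. There are only countably many $k\in\C$ for which the equations $\Delta U_j+k^2n_jU_j=0$ have a non-zero pair of solutions in $H^2(B_a)$ with the same Cauchy data. Consequently $c_1$ and $c_2$ are separated.
\end{theorem}

\begin{proof}
Put $\lambda=-k^2$. Write the coefficient in $U_j$ of a spherical harmonic of degree $l$ as $r^ly(r)$. Then
\[
(r^\gamma y')'=\lambda n_jr^\gamma y,\qquad\gamma=2l+d-1\ge1 .
\]
The Volterra equation
\[
y_j(r)=1+\lambda\int_0^rs^{-\gamma}\int_0^st^\gamma n_j(t)y_j(t)\,dt\,ds
\]
defines a bounded solution which is entire in $\lambda$. An independent solution grows like $\int_r^as^{-\gamma}ds$ as $r\to0$, which makes $r^ly$ unbounded. So $y$ is a multiple of $y_j$. Each $k$ in the statement is therefore a zero, for some $l$, of the entire function $(y_1y_2'-y_1'y_2)(a)$. If there are uncountably many such $k$, this function vanishes identically for some $l$.

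Fix that $l$ and set $\xi=\int_r^as^{-\gamma}ds$, which ranges over $[0,\infty)$. The equation becomes $y_{\xi\xi}=\lambda\mathfrak m_jy$, where $\mathfrak m_j=n_jr^{2\gamma}$ is integrable in $\xi$. We have $y_j=y_j(a)\varphi_j-a^\gamma y_j'(a)\psi_j$. For $\lambda>0$, $y_j$ is bounded, $y_j'(a)>0$ and $\varphi_j\to\infty$, so
\[
\lim_{\xi\to\infty}\frac{\psi_j}{\varphi_j}=\frac{y_j(a)}{a^\gamma y_j'(a)} .
\]
The right side does not depend on $j$. Krein's theorem gives $\mathfrak m_1=\mathfrak m_2$, so $c_1=c_2$, a contradiction. Separation follows from Theorem \ref{reduction}.
\end{proof}

\section{Piecewise Analytic Profiles}

\begin{definition}\label{pa}
A profile $c$ is \emph{piecewise analytic} if there are finitely many disjoint, compact, connected, embedded real analytic hypersurfaces without boundary, called \emph{interfaces}, such that
\begin{itemize}
\item[i)] $c$ is real analytic off the interfaces;
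\item[ii)] near each point of an interface, the restrictions of $c$ to the two sides extend to analytic functions $c^\pm$ on a full neighborhood of the point.
\end{itemize}
\end{definition}

The speed may jump at an interface or match there to any finite order. If $c^+=c^-$ near one point of an interface, the same holds near all its points, and we discard that interface. Thus $c$ is not analytic near any point of an interface.

In this section $c_1\ne c_2$ are piecewise analytic, and $\mathscr S$ is the set of all interfaces of either profile. The interfaces of $c_1$ may cross, touch or coincide with those of $c_2$.

\begin{definition}
A point of $\Gamma$ is \emph{regular} if it lies on exactly one $\Sigma\in\mathscr S$ and, near that point,
\[
K=\{\rho\ge0\},\qquad m=\rho^pb\ \text{ for }\rho>0 .
\]
Here $\rho$ is a signed distance to $\Sigma$, $p\ge0$ is an integer, and $b$ is analytic and non-vanishing.
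\end{definition}

Let $Z$ consist of the non-regular points of $\Gamma$, together with one arbitrary point of $\Gamma$ so that $Z\neq\emptyset$. It is compact. The next three lemmas are proved in the appendix.

\begin{lemma}\label{geometry}
The set $K$ has interior points, and every point of $\Gamma$ lies on some $\Sigma\in\mathscr S$ with $\Sigma\subset K$. If $\Sigma\in\mathscr S$ and $x_0\in Z\cap\Sigma$, there are a unit vector $e$ tangent to $\Sigma$ at $x_0$ and $\kappa>0$ such that $\dist(x_0+te,Z)\ge\kappa|t|$ for small real $t$.
\end{lemma}

\begin{lemma}\label{liouville}
Let $\R^d_+=\{y_d>0\}$, let $a_1,a_2\ge\sigma^2$, and let $p\ge0$ be an integer. Suppose $V\in C^\infty(\overline{\R^d_+})$ and $w\in C^1(\R^d)$ are $O(e^{\sigma|y|/3})$, that $w=0$ for $y_d\le0$, and that
\[
\Delta V=a_1V,\qquad(\Delta-a_2)w=y_d^pV\qquad\text{in }\R^d_+ .
\]
Then $V=0$.
\end{lemma}

\begin{lemma}\label{kink}
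Given $\kappa,C,r_0>0$, there is $\eta>0$ with the following property. If $g\le C$ is subharmonic in $\{t\in\C:|t|<r_0\}$ and $g(t)\le-\kappa|t|$ for real $t$, then $g(0)\le-\eta$.
\end{lemma}

We first need analytic regularity which is uniform in $\tau$. It comes from the familiar device of adding a variable; see for example \cite{Li}.

\begin{lemma}\label{extension}
Let $c$ be piecewise analytic, $x_0\in\R^d$ and $r>0$. There are $\delta,C>0$ such that the following holds for all $\tau>0$. If $\Delta U=\tau^2nU$ and $|U|\le1$ in $B(x_0,r)$, then the restrictions of $U$ to the two sides of the interface through $x_0$ extend to holomorphic functions $U^\pm$ on $\{z\in\C^d:|z-x_0|<\delta\}$, with $|U^\pm|\le C$. If $x_0$ is on no interface, the same holds for $U$ itself.
\end{lemma}

\begin{proof}
The function $\tilde U=e^{i\tau s}U(x)$ is a bounded weak solution of
\begin{equation}\label{lift}
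\Delta_x\tilde U+\partial_s(n\,\partial_s\tilde U)=0\quad\text{in }B(x_0,r)\times(-1,1),
\end{equation}
an equation independent of $\tau$. We use the analytic regularity theorem for transmission problems. It states that a weak solution of a real scalar elliptic equation in divergence form, whose coefficients are analytic up to an analytic hypersurface from each side, is itself analytic up to the hypersurface from each side. See \cite{CDN}, or apply \cite[\S6.7]{Mor} after folding one side onto the other.

The bounded weak solutions of (\ref{lift}) form a Banach space in the supremum norm. Let $E_N$ be the set of those whose one-sided restrictions extend holomorphically, with bound $N$, to the complex ball of radius $1/N$ about $(x_0,0)$. Each $E_N$ is convex and symmetric, and is closed by Montel's theorem. The $E_N$ cover the space, so by Baire's theorem one of them contains a ball about $0$. Now set $s=0$.
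\end{proof}

Suppose from now on that $c_1,c_2$ are not separated, and let $\tau\to\infty$ along the sequence of Theorem \ref{reduction}. The maximum of $|U_j|$ on $K$ is attained on $\Gamma$, where $U_1=U_2$. We may therefore normalize so that
\begin{equation}\label{normal}
\max_K|U_1|=\max_K|U_2|=1 .
\end{equation}

\begin{lemma}\label{growth}
With this normalization, $\sup_{B_{R+2}}|U_j|\le e^{C\tau}$ for $j=1,2$.
\end{lemma}

\begin{proof}
The two suprema are equal, by the maximum principle. Call a sequence of functions \emph{negligible} on a set if it is uniformly $O(e^{-N\tau})$ there for every $N$. If the lemma fails, then along a subsequence $U=U_1/\sup_{B_{R+2}}|U_1|$ is negligible on $K$. Let $E$ be the set of points of $B_{R+2}$ near which $U$ is negligible. It is open, and it is not empty because $K$ has interior points.

Let $x_0\in\overline E\cap B_{R+2}$. One of the extensions in Lemma \ref{extension}, say $U^+$, is negligible on a real open subset of the complex ball and uniformly bounded on that ball. By the two-constants theorem it is negligible on compact subsets of the ball.

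If $x_0$ is on an interface of $c_1$, then $e^{i\tau s}U^-$ is a holomorphic solution of the fixed equation $(\Delta+n_1^-\partial_s^2)\tilde U=0$. Since $U\in C^1$, its Cauchy data on the complexified interface are those of $e^{i\tau s}U^+$. They are thus negligible on a fixed complex neighborhood of $(x_0,0)$. The interface is non-characteristic, and the linear Cauchy--Kovalevskaya theorem bounds the solution, on a fixed smaller neighborhood, by a constant times the supremum of its data \cite[\S9.4]{Ho}. So $U^-$ is also negligible near $x_0$.

Hence $x_0\in E$, and $E=B_{R+2}$ by connectedness. Then $U$ is negligible on $B_{R+1}$, which contradicts (\ref{doubling}).
\end{proof}

The main step is to show that the pairs concentrate at $Z$. It is essential that the rate $\epsilon$ below does not degenerate near $Z$.

\begin{proposition}\label{concentration}
There is $\epsilon>0$ such that, uniformly for $x\in K$ and $j=1,2$,
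\[
\tau^{-1}\log|U_j(x)|\le-\epsilon\dist(x,Z)+o(1).
\]
\end{proposition}

\begin{proof}
By symmetry take $j=1$. Let $\phi$ be a regularized distance to $Z$ \cite[Chapter VI]{St}. It is Lipschitz, smooth off $Z$, and comparable to $\dist(\cdot,Z)$. Scale it so that its Lipschitz constant is at most $\sigma/4$. Let $x_\tau$ maximize $e^{\tau\phi}|U_1|$ over $K$. By (\ref{normal}) the maximum lies between $1$ and $e^{\tau\phi(x_\tau)}$. It is therefore enough to show that $\dist(x_\tau,Z)\to0$.

Suppose instead that $x_\tau\to x_*\notin Z$ along a subsequence. Divide the pair by $U_1(x_\tau)$. Since $|U_1(x_\tau)|\ge e^{-C\tau}$, the bound of Lemma \ref{growth} persists, and now
\begin{equation}\label{weighted}
U_1(x_\tau)=1,\qquad|U_1(x)|\le e^{\tau(\phi(x_\tau)-\phi(x))}\le e^{\sigma\tau|x-x_\tau|/4}\quad(x\in K).
\end{equation}

\emph{Rescaling.} Choose $L$ with $\Phi(\sigma L)>e^{\sigma L/4}$. By (\ref{mean}) and (\ref{weighted}), the sphere of radius $L/\tau$ about $x_\tau$ is not contained in $K$. So there is $\bar x_\tau\in\Gamma$ with $|x_\tau-\bar x_\tau|\le L/\tau$. Thus $x_*$ is a regular point of $\Gamma$, with associated $\Sigma,\rho,p,b$. Rotate coordinates so that $\nabla\rho(x_*)$ is the last basis vector, and put
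\[
V_\tau(y)=U_1(\bar x_\tau+y/\tau),\qquad w_\tau(y)=\tau^pW(\bar x_\tau+y/\tau).
\]
On bounded sets, $K_\tau=\tau(K-\bar x_\tau)$ converges smoothly to $\overline{\R^d_+}$. By (\ref{weighted}), $|V_\tau|\le Ce^{\sigma|y|/4}$ on $K_\tau$. The contrast vanishes off $K$ and satisfies $|m(x)|\le C|x-\bar x_\tau|^p$ everywhere, so (\ref{W}) gives
\begin{equation}\label{wbound}
|w_\tau(y)|\le C\int G_\sigma(y-z)\,|z|^pe^{\sigma|z|/4}\,dz\le Ce^{\sigma|y|/3}.
\end{equation}

\emph{Compactness up to the boundary.} Let
\[
Q_\tau(x)=\nabla\phi(x_\tau)\cdot(x-x_\tau)-C_0\,(x-x_\tau)\cdot(x-x_\tau),
\]
with $C_0$ so large that $Q_\tau\le\phi-\phi(x_\tau)$ on a fixed neighborhood of $x_*$. By (\ref{weighted}), $F_\tau=e^{\tau Q_\tau}U_1|_\Sigma$ has modulus at most $1$ near $x_*$. In an analytic chart of $\Sigma$, Lemmas \ref{extension} and \ref{growth} extend $F_\tau$ holomorphically to a fixed polydisc, with $|F_\tau|\le e^{C\tau}$.

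Near the center of a half-disc, the harmonic measure of the arc is $O(|\im z|)$. Apply the two-constants theorem in each variable in turn. It shows that $|F_\tau|\le C$ at the points of a smaller fixed polydisc with $|\im z_i|\le1/\tau$ for all $i$. Cauchy's estimates then give $|\partial^\alpha F_\tau|\le C_\alpha\tau^{|\alpha|}$ on $\Sigma$ near $x_*$.

The polynomials $\tau Q_\tau(\bar x_\tau+y/\tau)$ in $y$ have bounded coefficients. So the boundary values of $V_\tau$ on $\partial K_\tau$ are locally bounded with all their derivatives. In $K_\tau$ we have $\Delta V_\tau=n_1(\bar x_\tau+y/\tau)V_\tau$, and near $x_*$ the coefficient $n_1$ is smooth up to $\Sigma$. The Schauder estimates for the Dirichlet problem now bound all derivatives of $V_\tau$ on bounded subsets of $K_\tau$.

\emph{The limit.} A subsequence of $V_\tau$ converges, up to the boundary, to some $V\in C^\infty(\overline{\R^d_+})$. Since $V_\tau=1$ at a point of $K_\tau$ with $|y|\le L$, we have $V\ne0$. By (\ref{W}) and (\ref{wbound}), $w_\tau$ and $\Delta w_\tau$ are locally bounded in $\R^d$. So a further subsequence converges in $C^1_{\rm loc}$ to a function $w$ which vanishes for $y_d\le0$. Let $a_j$ be the limit of $n_j$ at $x_*$ from inside $K$. Since $\tau\rho(\bar x_\tau+y/\tau)\to y_d$,
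\[
\Delta V=a_1V,\qquad(\Delta-a_2)w=b(x_*)\,y_d^pV\qquad\text{in }\R^d_+ .
\]
As $b(x_*)\ne0$, Lemma \ref{liouville} gives $V=0$, a contradiction.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
In every dimension $d\ge2$, any two distinct piecewise analytic acoustic profiles are separated.
\end{theorem}

\begin{proof}
If not, take the pairs normalized by (\ref{normal}), and points $x_\tau\in\Gamma$ with $|U_1(x_\tau)|=|U_2(x_\tau)|=1$. By Lemma \ref{geometry} we may pass to a subsequence for which all $x_\tau$ lie on one interface $\Sigma\subset K$, say of $c_j$, and $x_\tau\to x_0$. Proposition \ref{concentration} shows that $x_0\in Z$.

Take $e$ and $\kappa$ from Lemma \ref{geometry}. Let $X$ be an analytic parametrization of $\Sigma$ with $X(0)=x_0$. Write $x_\tau=X(\xi_\tau)$ and $e=dX(0)e'$. By Lemmas \ref{extension} and \ref{growth}, the functions
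\[
g_\tau(t)=\tau^{-1}\log\big|U_j^+(X(\xi_\tau+te'))\big|
\]
are subharmonic and uniformly bounded above on a fixed disc $|t|<r_0$. Also $g_\tau(0)=0$. If $r_0$ is small and $t$ is real, the point $X(\xi_\tau+te')$ lies in $K$, at distance at least $\kappa|t|/2-o(1)$ from $Z$. Proposition \ref{concentration} gives
\[
g_\tau(t)\le-\epsilon\kappa|t|/2+o(1)
\]
uniformly for such $t$. By Lemma \ref{kink}, $g_\tau(0)\le-\eta+o(1)$ with $\eta>0$ independent of $\tau$. This is a contradiction.
\end{proof}

Together with the injectivity of $\cL_c$, Theorems \ref{radial} and \ref{main} give the following statement for TAT.

\begin{corollary}
Let $d\ge2$, and let the profiles $c_1,c_2$ be both piecewise analytic or both radial. If $f_1,f_2\in H^1_0(D)$, $f_1\ne0$ and $\cL_{c_1}f_1=\cL_{c_2}f_2$, then $c_1=c_2$ and $f_1=f_2$.
\end{corollary}

\section{Generic Profiles in Even Dimensions}

So far we have used two points of $\Lambda$ for each value of $\tau^2$. When $d$ is even, the other sheets carry further information. Assume $d$ is even, fix $k>0$, and put
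\[
\tau_p=ke^{i\pi(p-1/2)},\qquad p=0,1,2,\dots
\]
Then $\tau_p^2=-k^2$, and $G=G_{\tau_0}$ is the outgoing Helmholtz resolvent. As operators on $L^2(D)$ we have $G_{\tau_1}=G^*$ and $G-G^*=i\cH\cH^*$, where
\[
\cH e(x)=\Big(\frac{\pi k^{d-2}}{(2\pi)^d}\Big)^{1/2}\int_{\mathbb S^{d-1}}e^{ikx\cdot\theta}e(\theta)\,d\theta .
\]
Since $\nu$ is an integer, $z^\nu\BK_\nu(z)=E_1(z^2)+E_2(z^2)\log z$ with $E_1,E_2$ entire. So $G_{\tau_p}$ is affine in $p$:
\begin{equation}\label{sheets}
G_{\tau_p}=G-ip\,\cH\cH^* .
\end{equation}

Put $q=k^2(n-1)$. By Rellich's lemma and unique continuation, $I-qG$ and $I-Gq$ are invertible on $L^2(D)$. The total field operator, the far field operator and the scattering matrix are
\[
P=(I-Gq)^{-1}\cH,\qquad F=\cH^*(I-qG)^{-1}q\cH,\qquad S=I+iF .
\]
The operator $F$ is compact and $S$ is unitary \cite{Me}, so $S$ has an orthonormal basis of eigenvectors. If $e\ne0$, then $Pe$ is a non-zero solution of $(\Delta+k^2n)Pe=0$ in $D$.

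We use the fixed energy uniqueness theorem: a real, bounded, compactly supported potential $q$ is determined by $S$ at a single $k>0$. See \cite{Na,No} for $d\ge3$. For $d=2$ it follows from \cite{Bu,BIY}, since $S$ determines the Cauchy data of solutions on a large circle. The operators $pS+(1-p)I$ in the next lemma also occur in the work of Christiansen and Hislop on resonances \cite{CH}.

\begin{lemma}\label{monodromy}
We have $\cH^*(I-qG)^{-1}=SP^*$. No $\tau_p$ is a pole of $h$, and
\[
\cH^*h(\tau_p)=\big(pS+(1-p)I\big)^{-1}g,\qquad g=SP^*(nf).
\]
\end{lemma}

\begin{proof}
Suppose $(I-qG_{\tau_p})h=\psi\in L^2(D)$. By (\ref{sheets}),
\[
h+ip(I-qG)^{-1}q\cH\cH^*h=(I-qG)^{-1}\psi .
\]
Hence $(I+ipF)\cH^*h=\cH^*(I-qG)^{-1}\psi$. The operator $I+ipF=pS+(1-p)I$ is invertible, because $S$ is unitary and $|p|\ne|1-p|$. So $\psi=0$ forces $\cH^*h=0$ and then $h=0$. Thus $I-qG_{\tau_p}$ is invertible. For $p=1$ we have $\cH^*h=P^*\psi$, which gives the first identity. Taking $\psi=nf$ gives the second.
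\end{proof}

\begin{proposition}\label{cyclic}
Suppose that every eigenspace of $S_1$ is one-dimensional, and that $\int n_1f_1\overline{P_1e}\,dx\ne0$ for every eigenvector $e$. If $\cL_{c_1}f_1=\cL_{c_2}f_2$, then $c_1=c_2$ and $f_1=f_2$.
\end{proposition}

\begin{proof}
At $\tau_p$ we have $h_1-h_2=-(\Delta+k^2)(v_1-v_2)$, and $v_1-v_2$ has compact support. So $\cH^*h_1=\cH^*h_2$. The case $p=0$ gives $g_1=g_2=g$. The other cases give
\[
(S_1-z)^{-1}g=(S_2-z)^{-1}g\qquad\text{for }z=1-1/p,\quad p\ge1 .
\]
Pair the difference of the two sides with a fixed vector. By the spectral theorem the result is the Cauchy transform of a finite measure on the unit circle. It therefore belongs to the Hardy space of the disc with exponent $1/2$, and unless it is identically zero its zeros satisfy $\sum(1-|z|)<\infty$ \cite[Chapters 2 and 3]{Du}. Since $\sum1/p=\infty$, it is identically zero.

Expanding at $z=0$ gives $S_1^{-N}g=S_2^{-N}g$ for all $N\ge0$. So $S_1^{-1}=S_2^{-1}$ on the closed span of these vectors. By the mean ergodic theorem, this span contains the projection of $g$ on each eigenspace of $S_1$. If $S_1e=\zeta e$, then
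\[
\langle g,e\rangle=\zeta\int n_1f_1\overline{P_1e}\,dx\ne0 .
\]
The span thus contains every eigenvector, and $S_1=S_2$. Fixed energy uniqueness gives $c_1=c_2$, and Lemma \ref{basic} gives $f_1=f_2$.
\end{proof}

Let $\mathscr D$ be the set of acoustic profiles in $C^\infty(\R^d)$, with the $C^\infty$ topology. The map $c\mapsto q$ identifies it with an open subset of a Fr\'echet space, in which the real functions in $C_0^\infty(D)$ are dense. The proof of the next lemma uses the Faber--Krahn type argument of \cite{CPS} and the eigenvalue splitting argument of \cite{Al}.

\begin{lemma}\label{simple}
For $c$ in a dense $G_\delta$ subset of $\mathscr D$, every eigenspace of $S$ is one-dimensional.
\end{lemma}

\begin{proof}
We first show that $F$ is injective on a dense $G_\delta$ set. The operator $F$ depends continuously on $q$ in norm. For a unit vector $e_0$, the set of $q$ for which $\ker F$ meets $\{\|e-e_0\|\le\frac12\}$ is closed, by weak compactness. Letting $e_0$ run over a countable dense subset of the unit sphere shows that injectivity is a $G_\delta$ condition.

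For density let $q_0\in C_0^\infty(D)$. Choose a closed ball $B'\subset D$ on which $|x|$ is larger than anywhere on $\supp q_0$. Take it so small that its first Dirichlet eigenvalue exceeds $k^2+1$. Let $q=q_0+\beta$, where $\beta\ne0$ is smooth and supported in $B'$, with $0\le\beta\le1$. Suppose $Fe=0$. By Rellich's lemma and unique continuation, the scattered field $w=G(qPe)$ has zero Cauchy data on $\partial B'$. In $B'$ it satisfies $(\Delta+k^2+\beta)w=-\beta\cH e$. Testing with $\overline w$ and with $\overline{\cH e}$ gives
\[
0\le\int_{B'}\big(|\nabla w|^2-(k^2+\beta)|w|^2\big)=\int\beta\,\cH e\,\overline w=-\int\beta|\cH e|^2 .
\]
So $\cH e$ vanishes on an open set, and $e=0$. Since $\beta$ may be arbitrarily small, density follows.

Next let $\mathscr D_N$ be the set where all eigenvalues of $F$ of modulus at least $1/N$ are simple. It is open, and by Baire's theorem it remains to show that it is dense. By Lemma \ref{monodromy}, the derivative of $S$ with respect to $q$ in the direction $\beta$ is
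\[
i\cH^*(I-qG)^{-1}\beta P=iSP^*\beta P .
\]
Let $e,e'$ be orthonormal eigenvectors of $S$ with the same eigenvalue $\zeta\ne1$. By unique continuation there is a real $\beta\in C_0^\infty(D)$ with $\int\beta\,Pe\,\overline{Pe'}\ne0$. The compression of $P^*\beta P$ to the eigenspace is then Hermitian and not scalar. So $\zeta$ splits under the perturbation $q+t\beta$ for small $t\ne0$. Choose $r\in(0,1/N)$ which is not the modulus of an eigenvalue of $F$. The total multiplicity of the eigenvalues of modulus greater than $r$ is finite and locally constant in $q$. Finitely many arbitrarily small perturbations therefore make all of them simple.
\end{proof}

Combining Proposition \ref{cyclic} and Lemma \ref{simple} gives the following result.

\begin{theorem}\label{generic}
Let $d$ be even. For every $c$ in a dense $G_\delta$ subset of $\mathscr D$ there are countably many closed hyperplanes in $H_0^1(D)$ with the following property. If $f$ lies on none of them, and $\cL_cf=\cL_{\tilde c}\tilde f$ for any acoustic profile $\tilde c$ and any $\tilde f\in H_0^1(D)$, then $\tilde c=c$ and $\tilde f=f$.
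\end{theorem}

\section{Conclusion}

Equal thermoacoustic data give more than transmission eigenvalues: the eigenfunctions extend to all of space and obey (\ref{doubling}). This allowed us to separate piecewise analytic profiles without knowing whether their transmission spectrum is discrete.

The proof uses the hypotheses in two places where we do not know how to remove them. The last step needs an analytic curve in $K$ through each degenerate point, which fails at a convex vertex. The rescaling needs a contrast which vanishes to finite order at most points of $\Gamma$, which fails for two $C^\infty$ speeds. Interfaces with corners, arbitrary smooth speeds, and an analogue of Theorem \ref{generic} in odd dimensions are left open.

\section{Appendix}

\subsection{Proof of Lemma \ref{geometry}}

The contrast is non-zero and is continuous off the interfaces, so $K$ has interior points. If a point of $\overline\Omega$ lies on no interface, then $m$ vanishes near it by analyticity. Hence every point of $\Gamma$ lies on an interface.

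We claim that an interface $\Sigma$ which meets $\supp m$ is contained in $\supp m$. Suppose first that $\Sigma$ belongs to only one profile, say $c_1$. Two distinct members of $\mathscr S$ meet in a nowhere dense subset of each, by analyticity. So at a dense set of points of $\Sigma$, $n_2$ is analytic and $n_1$ is not, and these points lie in $\supp m$. Suppose next that $\Sigma$ belongs to both profiles. Then it meets no other interface. The set of its points near which both one-sided extensions of $m$ vanish is open and closed in $\Sigma$, and is not all of $\Sigma$, so it is empty. This proves the claim and the first assertion.

Now fix $x_0\in Z\cap\Sigma$. At most two interfaces pass through $x_0$. Near $x_0$, and off the interfaces, $m$ agrees locally with one of at most four analytic functions $n_1^\pm-n_2^\pm$. Let $\Sigma'$ be an interface through $x_0$, with signed distance $\rho$. Each of these functions which is not identically zero has the form $\rho^pb$, where $b|_{\Sigma'}$ is a non-zero analytic germ at $x_0$.

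Let $x\in\Gamma$ be close to $x_0$ and lie on $\Sigma'$ only. Near $x$, one side of $\Sigma'$ meets $\Omega$. So $m$ vanishes on that side, and the side lies in $\Omega$. Since $x\in\supp m$, on the other side $m$ is one of the functions $\rho^pb$, and that side lies in $K$. So $x$ is regular unless $b(x)=0$. The intersection of two interfaces through $x_0$ is also the zero set of a non-zero analytic germ on one of them. Thus near $x_0$ the set $Z\setminus\{x_0\}$ lies in finitely many zero sets of non-zero analytic germs on interfaces through $x_0$.

If $z\to x_0$ within one such zero set in $\Sigma'$, every limit of $(z-x_0)/|z-x_0|$ is a zero in $T_{x_0}\Sigma'$ of the lowest homogeneous part of the germ. These zeros form finitely many cones, symmetric about the origin and of zero $(d-1)$-dimensional measure. Choose a unit vector $e\in T_{x_0}\Sigma$ outside them. If $\dist(x_0+te,Z)=o(|t|)$ along a sequence $t\to0$, then $e$ or $-e$ would be such a limit. This proves the second assertion.

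\subsection{Proof of Lemma \ref{liouville}}

Write $y=(y',t)$. For $\xi\in\C^{d-1}$ with $|\im\xi|\le\sigma/2$, the functions $\mu_j=(a_j+\xi\cdot\xi)^{1/2}$ are holomorphic and $\re\mu_j\ge\sqrt3\,\sigma/2$. Put
\[
E(\xi,t)=\int_0^\infty\frac{e^{-\mu_1|t-r|}-e^{-\mu_1(t+r)}}{2\mu_1}\,r^pe^{-\mu_2r}\,dr .
\]
Then
\[
(\mu_1^2-\partial_t^2)E=t^pe^{-\mu_2t},\qquad E(\xi,0)=0,\qquad\partial_tE(\xi,0)=\frac{p!}{(\mu_1+\mu_2)^{p+1}} .
\]
For $s>0$ and $z\in\R^{d-1}$ let $\psi(\xi)=(\mu_1+\mu_2)^{p+1}e^{-s\xi\cdot\xi-iz\cdot\xi}$, and define
\[
\Theta(y)=\int_{\R^{d-1}}e^{iy'\cdot\xi-\mu_2t}\,\psi\,d\xi,\qquad\Psi(y)=\int_{\R^{d-1}}e^{iy'\cdot\xi}E(\xi,t)\,\psi\,d\xi .
\]
These satisfy $\Delta\Theta=a_2\Theta$, $(a_1-\Delta)\Psi=t^p\Theta$ and $\Psi|_{t=0}=0$. Shifting the contour to $\im\xi=\sigma y'/(2|y'|)$ shows that $\Theta$, $\Psi$ and their gradients are $O(e^{-\sigma|y|/2})$ in $\R^d_+$. We may therefore apply Green's formula to cutoffs of $\Theta$ and $\Psi$ and then remove the cutoffs. Since $w$ has zero Cauchy data,
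\begin{align*}
0&=\int_{\R^d_+}\Theta\,(\Delta-a_2)w=\int_{\R^d_+}V\,(a_1-\Delta)\Psi=\int_{t=0}V\,\partial_t\Psi\,dy'\\
&=p!\,(\pi/s)^{(d-1)/2}\int V(y',0)\,e^{-|y'-z|^2/4s}\,dy' .
\end{align*}
Letting $s\to0$ gives $V(z,0)=0$ for all $z$. The odd extension of $V$ then solves $\Delta V=a_1V$ in $\R^d$. Its mean over the sphere of radius $r$ about $y$ equals $\Phi(\sqrt{a_1}\,r)V(y)$ and is $O(e^{\sigma r/3})$. Letting $r\to\infty$ gives $V(y)=0$.

\subsection{Proof of Lemma \ref{kink}}

By scaling take $r_0=1$. On the upper half-disc, with $t=re^{i\theta}$, the function
\[
g_0(t)=\frac{2\kappa}\pi\im\big(t\log(-it)\big)=\frac{2\kappa}\pi\Big(r\log r\,\sin\theta+r\big(\theta-\tfrac\pi2\big)\cos\theta\Big)
\]
is harmonic. It equals $-\kappa|t|$ on the diameter and is at least $-\kappa$ on the arc. So $g\le g_0+(C+\kappa)\omega$, where $\omega(t)=O(|t|)$ is the harmonic measure of the arc. The reflected bound holds in the lower half-disc. Averaging over $|t|=r$ gives
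\[
g(0)\le\frac{4\kappa}{\pi^2}\,r\log r+C'r ,
\]
where $C'$ depends only on $C$ and $\kappa$. The right side is negative for small $r$.

\end{document}
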